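\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{exam}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{A Short Proof That Random Matrices Generate Good Locally Repairable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ernvall, Westerb\"ack, Hollanti and Freij proved that a random matrix over a large field, extended by local parity columns, generates with high probability a locally repairable code of large minimum distance. A short, self-contained proof of this theorem is given, for arbitrary repair set sizes and arbitrary prescribed local MDS codes. It consists of one counting inequality and one union bound. The same argument bounds the failure probability by $\binom{n}{d-1}/(q-1)$, where $n$ is the length, $d$ the guaranteed distance and $q$ the field size. It also yields a deterministic construction.
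\end{abstract}

\section{Introduction}

\subsection{Locally Repairable Codes}

One measure of the cost of repairing a storage node is the number of other nodes that must be read. Codes that keep this number small were studied in \cite{Gopalan} for one erasure and in \cite{Prakash} for several.

Let $C\subseteq\Fq^n$ be a linear code of dimension $k$ and minimum distance $d$, and let $1\le r\le k$ and $\delta\ge2$. Suppose that every coordinate belongs to a \emph{repair set}, that is, a set of at most $r+\delta-1$ coordinates on which each codeword either vanishes or has weight at least $\delta$. Then $C$ is a \emph{locally repairable code (LRC)} with \emph{all-symbol $(r,\delta)$-locality}. By \cite{Prakash}, such a code satisfies
\[
d\le d_{\mathrm{opt}}:=n-k+1-\left(\left\lceil\frac kr\right\rceil-1\right)(\delta-1).
\]
It is \emph{optimal} if $d=d_{\mathrm{opt}}$, and \emph{almost optimal} if $d\ge d_{\mathrm{opt}}-\delta+1$. This bound serves only to interpret the results below.

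\subsection{Related Work}

Our subject is the random coding theorem of Ernvall, Westerb\"ack, Hollanti and Freij \cite[Theorem IV.1]{EWHF}, which also appears in \cite{EWH}. Their proof selects the columns of the generator matrix recursively. It keeps track of every coefficient that can arise in a Gaussian elimination, and needs a further lemma to show that the pivots are nonzero. The survey \cite{Survey} outlines a genericity argument for such random codes.

Related ensembles have been treated with determinants. Neri and Horlemann-Trautmann \cite{Neri} show that a random matrix in a standard form is maximally recoverable with high probability. They use rank-metric codes to see that certain minors are nonzero polynomials, and then apply the Schwartz--Zippel lemma. The shortest argument of this kind known to us is sketched by Brakensiek and Guruswami \cite[Section 2]{BG}, for random global parity checks and repair sets of equal size. It describes the correctable erasure patterns, shows that each gives a nonzero determinant polynomial, applies the Schwartz--Zippel lemma, and sums over the patterns.

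Closest in method to the present paper are the Gilbert--Varshamov bounds for LRCs in \cite{CM,TBF,BBV}. They combine the classical union bound for random linear codes with the weight enumerator of the local code, and are aimed at a fixed field and growing length. The quantity $\rho$ used below is the rank count familiar from LRCs with an outer Gabidulin code \cite{Silberstein,KimLee}.

\subsection{Contributions and Organization}

We prove the theorem of \cite{EWHF} in full by computing the probability that one codeword vanishes on one set of coordinates. This probability is an exact power of $q$, so no weight enumerator is needed. Compared with the determinant argument, there is no description of the correctable patterns, no polynomial to be proved nonzero, and no Schwartz--Zippel lemma. These steps are replaced by the observation that a nonzero vector times a uniform random matrix is uniform. What remains is the MDS property of the local codes, a counting inequality and a union bound, which the determinant argument also needs in order to reach the distance formula. The ingredients are standard, and the contribution is to show that they suffice.

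Section \ref{Sec:Random} contains the whole proof, and relies on no outside result. Section \ref{Sec:Construction} gives two complements: a deterministic construction, and the sharpness of the theorem.

\section{Random Generator Matrices}\label{Sec:Random}

\subsection{The local codes}

Call a matrix \emph{superregular} if each of its square submatrices is invertible. We begin with a textbook fact on MDS codes \cite[Chapter 11]{MS}, together with its proof.

\begin{lemma}\label{Lemma:local}
Let $B$ be a superregular $t\times(\delta-1)$ matrix over $\Fq$, and let $\bv\in\Fq^t$.
\begin{enumerate}
\item[(i)] If $\bv\ne\mathbf0$, then $(\bv|\bv B)$ has at most $t-1$ zeros, and so has weight at least $\delta$.
\item[(ii)] If $\bv$ is uniformly random, then $(\bv|\bv B)$ vanishes on a given set of $x$ coordinates with probability $q^{-\min(x,t)}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
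(i) Let $\bv$ have weight $i\ge1$. Any $i$ zeros of $\bv B$ would give a singular $i\times i$ submatrix of $B$, with rows indexed by the support of $\bv$. So $(\bv|\bv B)$ has at most $(t-i)+(i-1)$ zeros.

(ii) By (i), the linear map sending $\bv$ to any $t$ chosen coordinates of $(\bv|\bv B)$ is injective, hence a bijection of $\Fq^t$. Thus any $x\le t$ coordinates are independent and uniform, while $x>t$ coordinates vanish exactly when $\bv=\mathbf0$.
\end{IEEEproof}

\subsection{The random code}

The following is \cite[Theorem IV.1]{EWHF}, with an explicit bound on the probability.

\begin{thm}\label{Thm:main}
Let $n,k,r,\delta,a$ be positive integers with $\delta\ge2$ and $r<k\le n-a(\delta-1)$. Let $n=s_1+\dots+s_a$ for integers
\[
\delta\le s_1\le\dots\le s_a\le r+\delta-1,
\]
and put $t_j=s_j-\delta+1$. Define the integers $z$ and $m$ by
\[
t_1+\dots+t_z\le k-1<t_1+\dots+t_{z+1},\qquad m=k+z(\delta-1).
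\]
For each $j$, fix a superregular $t_j\times(\delta-1)$ matrix $B_j$ over $\Fq$. Let $E=(E_1|\dots|E_a)$, with blocks $E_j$ of size $k\times t_j$, have independent uniform entries in $\Fq$, and set
\[
G=(E\,|\,E_1B_1|\dots|E_aB_a).
\]
Then, with probability greater than $1-\binom nm/(q-1)$, the matrix $G$ generates a code of length $n$ and dimension $k$ with all-symbol $(r,\delta)$-locality and minimum distance
\[
d\ge n-m+1=n-k-z(\delta-1)+1.
\]
In particular, this probability tends to one as $q\to\infty$, uniformly in $B_1,\dots,B_a$.
\end{thm}

Since $\sum_j t_j=n-a(\delta-1)\ge k$, the integer $z$ exists, with $0\le z<a$. Consequently $m<n$.

\begin{IEEEproof}
Let $S_j$ be the set of $s_j$ coordinates occupied by $E_j$ and $E_jB_j$. On $S_j$, the codeword $\bu G$ reads $(\bu E_j|\bu E_jB_j)$. By Lemma \ref{Lemma:local}(i), each $S_j$ is a repair set, so locality holds for every $E$.

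Fix a nonzero $\bu\in\Fq^k$ and a set $X$ of $m$ coordinates, and put $x_j=|X\cap S_j|$. Each entry of $\bu E$ is a nonzero linear form in its own column of $E$, so $\bu E_1,\dots,\bu E_a$ are independent and uniform. By Lemma \ref{Lemma:local}(ii),
\begin{equation}\label{Eq:prob}
\Pr(\bu G\text{ vanishes on }X)=q^{-\rho},\qquad\text{where }\rho=\sum_{j=1}^a\min(x_j,t_j).
\end{equation}

We claim that $\rho\ge k$. Otherwise $x_j>t_j$ holds for at most $z$ indices, because any $z+1$ of the $t_j$ add up to at least $k$. As $x_j-t_j\le\delta-1$ for all $j$, we get the contradiction
\[
m=\sum_{j=1}^a x_j\le\rho+z(\delta-1)<k+z(\delta-1)=m.
\]

Proportional vectors $\bu$ give the same zeros. Summing \eqref{Eq:prob} over all $X$, and over the nonzero $\bu$ up to scalars, shows that the probability that some $\bu G$ with $\bu\ne\mathbf0$ has $m$ or more zeros is at most
\[
\binom nm\,\frac{q^k-1}{q-1}\,q^{-k}<\frac1{q-1}\binom nm.
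\]
Outside this event, every $\bu G$ with $\bu\ne\mathbf0$ has weight at least $n-m+1>0$. Hence $G$ has rank $k$ and $d\ge n-m+1$.
\end{IEEEproof}

\begin{remark}
The stronger conclusion of the determinant arguments follows in the same way. Formula \eqref{Eq:prob} holds for sets of any size. Sum it over the sets $X$ of size $k$ with $x_j\le t_j$ for all $j$, each of which has $\rho=k$. With probability greater than $1-\binom nk/(q-1)$, all the corresponding $k\times k$ submatrices of $G$ are invertible. In other words, the code is maximally recoverable.
\end{remark}

\section{Code Construction and Sharpness}\label{Sec:Construction}

Throughout this section the notation is that of Theorem \ref{Thm:main}.

\subsection{Construction}

The proof in \cite{EWHF} also supplies a deterministic construction. We obtain one by choosing the rows of $E$ greedily, in the usual Gilbert--Varshamov manner.

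\begin{proposition}
If $q\ge\binom nm$, then the rows of $E$ can be chosen one at a time, without backtracking, so that $G$ has the properties stated in Theorem \ref{Thm:main}.
\end{proposition}

\begin{IEEEproof}
Put $N=\sum_jt_j$. For a set $X$ of $m$ coordinates, let $V_X$ be the space of those $\bv=(\bv_1|\dots|\bv_a)\in\Fq^N$ for which $(\bv|\bv_1B_1|\dots|\bv_aB_a)$ vanishes on $X$. Thus $\bu G$ vanishes on $X$ exactly when $\bu E\in V_X$, and \eqref{Eq:prob} says that $\dim V_X=N-\rho\le N-k$.

For $i=1,\dots,k$, choose the row $\be_i$ outside all the spaces $V_X+\langle\be_1,\dots,\be_{i-1}\rangle$. There are at most $q$ of these, each of dimension at most $N-1$. They cover at most $1+q(q^{N-1}-1)<q^N$ vectors, so a choice exists. If $u_i$ is the last nonzero entry of $\bu$, then $\bu E\in V_X$ would contradict the choice of $\be_i$. So every $\bu G$ with $\bu\neq\mathbf0$ has fewer than $m$ zeros, as required.
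\end{IEEEproof}

\subsection{The exact minimum distance}

Neither the distance in Theorem \ref{Thm:main} nor the order $1/q$ of the failure probability can be improved. The exact distance agrees with the value found in \cite[Section III-B]{EWHF} for the codes constructed there.

\begin{proposition}
Whenever $G$ has rank $k$, its code has $d\le n-m+1$. For random $E$, the conclusion of Theorem \ref{Thm:main} fails with probability at least $1/q$.
\end{proposition}

\begin{IEEEproof}
Choose $\bu\ne\mathbf0$ orthogonal to the first $k-1$ columns of $E$, and depending only on them. These columns include all those of $E_1,\dots,E_z$, so also $\bu E_jB_j=\mathbf0$ for $j\le z$. Hence $\bu G$ has at least $k-1+z(\delta-1)=m-1$ zeros, which proves the first claim. With probability $1/q$, the vector $\bu$ is orthogonal to the $k$th column of $E$ as well. Then $\bu G$ has at least $m$ zeros, so either $G$ has rank less than $k$ or $d\le n-m$.
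\end{IEEEproof}

\begin{exam}
If all $s_j$ equal $r+\delta-1$, then $z=\lceil k/r\rceil-1$, and the codes of Theorem \ref{Thm:main} are optimal. If only $s_1$ is smaller, then $(z-1)r<k$, so $z\le\lceil k/r\rceil$ and they are almost optimal. Both cases are noted in \cite{EWHF}.

For $(n,k,r,\delta)=(16,10,3,2)$ and four repair sets of size four, we have $m=13$ and $\binom nm=560$. Over the field with $2^{16}$ elements, the random code is therefore optimal with probability above $0.99$. For the same parameters, the estimate in \cite{EWHF}, which its authors did not try to optimize, requires $q>6^{192}$.
\end{exam}

\section{Conclusion}

The random coding theorem of \cite{EWHF} follows from one estimate: the codeword of a fixed nonzero message vanishes on $k+z(\delta-1)$ given coordinates with probability at most $q^{-k}$. This gives the dimension and the distance together, as well as a greedy construction. For fixed parameters, the failure probability lies between $1/q$ and $\binom nm/(q-1)$. We have not tried to determine its exact dependence on the length.

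\begin{thebibliography}{99}

\bibitem{Gopalan}
P.~Gopalan, C.~Huang, H.~Simitci and S.~Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11, 2012.

\bibitem{Prakash}
N.~Prakash, G.~M. Kamath, V.~Lalitha and P.~V. Kumar, ``Optimal linear codes with a local-error-correction property,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2012.

\bibitem{EWHF}
T.~Ernvall, T.~Westerb\"ack, C.~Hollanti and R.~Freij, ``Constructions and properties of linear locally repairable codes,'' arXiv:1410.6339, 2014. Journal version: \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~3, pp.~1129--1143, 2016. References in the text are to the arXiv version.

\bibitem{EWH}
T.~Ernvall, T.~Westerb\"ack and C.~Hollanti, ``Linear locally repairable codes with random matrices,'' arXiv:1408.0180, 2014.

\bibitem{Survey}
R.~Freij-Hollanti, C.~Hollanti and T.~Westerb\"ack, ``Matroid theory and storage codes: Bounds and constructions,'' arXiv:1704.04007, 2017.

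\bibitem{Neri}
A.~Neri and A.-L. Horlemann-Trautmann, ``Random construction of partial MDS codes,'' arXiv:1801.05848, 2018.

\bibitem{BG}
J.~Brakensiek and V.~Guruswami, ``Maximal recoverability: A nexus of coding theory,'' arXiv:2602.22042, 2026.

\bibitem{CM}
V.~Cadambe and A.~Mazumdar, ``An upper bound on the size of locally recoverable codes,'' arXiv:1308.3200, 2013.

\bibitem{TBF}
I.~Tamo, A.~Barg and A.~Frolov, ``Bounds on the parameters of locally recoverable codes,'' arXiv:1506.07196, 2015.

\bibitem{BBV}
S.~Ballentine, A.~Barg and S.~Vl\u{a}du\c{t}, ``Codes with hierarchical locality from covering maps of curves,'' arXiv:1807.05473, 2018.

\bibitem{Silberstein}
N.~Silberstein, A.~S. Rawat, O.~O. Koyluoglu and S.~Vishwanath, ``Optimal locally repairable codes via rank-metric codes,'' arXiv:1301.6331, 2013.

\bibitem{KimLee}
G.~Kim and J.~Lee, ``Codes with unequal disjoint local erasure correction constraints,'' arXiv:1704.02079, 2017.

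\bibitem{MS}
F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\end{thebibliography}

\end{document}
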